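# Exact OPE coefficients of $T\bar T$ deformed CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct off-shell operators of a $T\bar T$ deformed CFT on a circle, at finite coupling and arbitrary central charge, using its formulation as a non-critical string. Every primary has a BRST invariant dressing by $\partial X^+$ and $\bar\partial X^-$, unique up to normalization, which we find in closed form. We compute its matrix elements between all energy eigenstates. The deformed OPE coefficient is the undeformed one times an elementary function of the energies. For the Hagedorn sign of the coupling, we find a normalization in which a polynomial energy bound on the undeformed operator is inherited by the deformed one. All Wightman functions of such operators are tempered, and their Euclidean spectral sums converge at arbitrarily short time separations.

## 1 Introduction

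The $T\bar T$ deformation [1,2] is an irrelevant deformation of 2D field theory whose effect on the spectrum is known exactly. Place a CFT on a circle of radius $R$ and let $\lambda=\mu/R^2$ be the dimensionless coupling. A state on which $L_0-c/24$ and $\bar L_0-c/24$ take the values $n$ and $\bar n$ acquires the energy $\mathcal E=(\varepsilon+\bar\varepsilon)/R$, where

$$
\alpha\,\varepsilon=n,\qquad \bar\alpha\,\bar\varepsilon=\bar n,\qquad \alpha=1+\lambda\bar\varepsilon,\qquad \bar\alpha=1+\lambda\varepsilon . \tag{1.1}
$$

Our aim is to find the corresponding formula for the OPE coefficients, and to show that it defines correlation functions at finite $\mu$.

We start from the work of Callebaut, Kruthoff and Verlinde [3], who realized the deformed theory as a non-critical string with two light-cone fields $X^\pm$. They suggested off-shell operators of the form

$$
O\,(\partial X^+)^{1-j}(\bar\partial X^-)^{1-\bar j}\,e^{ip\cdot X}+\dots \tag{1.2}
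$$

but did not determine the omitted terms. They used a cross-cap state instead, and expressed its three-point function as an integral over a Virasoro block.

Most work since then has concerned the plane. Cardy found a momentum dependent anomalous dimension [4]. Two-point functions have been computed at large momentum on the plane and the torus [5], and exactly at tree level in single-trace models [6]. Leading logarithms of two- and three-point functions have been summed to all orders [7]. Closest to our approach, de Sabbata, Grassi and Porrati [8] defined BRST invariant dressed primaries for $c=24$ on a non-compact worldsheet, and checked their two-point function at small $\mu$. Infinite volume form factors are known for integrable seeds [9]. On the circle there are results for expectation values [2] and a flow equation for states [10]. To our knowledge, neither a closed formula for off-diagonal matrix elements nor the convergence of higher-point functions at finite $\mu$ has been established.

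We will sum the series (1.2). For a primary $O$ of weights $(h,\bar h)$ between primary states $1$ and $2$, the result is

$$
\boxed{\;c_{2O1}(\mu)=g\;c_{2O1}(0),\qquad g=\frac{Z(\nu)}{\sqrt{N_1N_2}}\left(\frac{R^2 I\bar I}{R_0^2}\right)^{\nu} I^{1-h}\,\bar I^{\,1-\bar h}\left(\frac{I\bar I}{G\bar G}\right)^{\frac{c}{24}-1}}\tag{1.3}
$$

Here $N_i=\alpha_i+\bar\alpha_i-1$ and $\nu=\lambda(\varepsilon_2-\varepsilon_1)(\bar\varepsilon_2-\bar\varepsilon_1)$. The quantities

$$
I=\frac1e\left(\frac{\alpha_2^{\alpha_2}}{\alpha_1^{\alpha_1}}\right)^{\frac{1}{\alpha_2-\alpha_1}},\qquad G=\sqrt{\alpha_1\alpha_2}\tag{1.4}
$$

are the identric and geometric means of $\alpha_1$ and $\alpha_2$, and $\bar I,\bar G$ are those of $\bar\alpha_1,\bar\alpha_2$. The length $R_0$ and the real function $Z$, with $Z(0)=1$, specify the normalization of the operator. Equation (4.3) extends the formula to all descendant states.

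Our second result concerns high energies. For $0<\lambda<6/c$ and

$$
R_0^2=\mu,\qquad Z(\nu)=e^{2\nu}(1+\nu^2)^{-\nu/2},\tag{1.5}
$$

the deformed operator obeys a polynomial energy bound whenever $O$ does. All its Wightman functions then exist as tempered distributions, in spite of the Hagedorn spectrum.

Several ingredients come from string theory. We use Mandelstam's map and three-string vertex [11], and their known relation to DDF states [12,13]. The idea of compensating a change of momentum by an insertion at the interaction point appears in the work of Baba, Ishibashi and Murakami [14]. Off-shell dressings were constructed perturbatively in effective string theory in [15].

Section 2 sets up the worldsheet theory and its states. Section 3 constructs the operators, and section 4 computes and checks their matrix elements. Section 5 derives the energy bound from an estimate proved in the appendix.

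## 2 The worldsheet theory

We take the seed CFT to be unitary, with discrete spectrum, integer spins and $c=\bar c$. The physical root of (1.1) is

$$
N=\sqrt{1+2\lambda(n+\bar n)+\lambda^2(n-\bar n)^2},\qquad \alpha,\bar\alpha=\tfrac12\bigl(1+N\mp\lambda(n-\bar n)\bigr).\tag{2.1}
$$

For $0<\lambda<6/c$, all states have $\alpha,\bar\alpha>\frac12$ and $N^2\geq 1-\lambda c/6$. Sections 2 to 4 also apply for $\lambda<0$, to those states for which $\alpha,\bar\alpha,N$ are real and positive. We usually display only the left-movers.

### 2.1 Virasoro generators

The light-cone stress tensor of [3] is $-\partial X^+\partial X^--\kappa\,\partial^2\log\partial X^+$, with $\kappa=c/24-1$. We work on the flat cylinder $w=\tau+i\sigma$ and rescale $\partial X^+$ and $\partial X^-$ to currents

$$
a(w)=\sum_k a_ke^{-kw},\qquad b(w)=\sum_k b_ke^{-kw},\qquad [a_k,b_m]=k\,\delta_{k+m,0}.
$$

The other commutators vanish, and $a_k^\dagger=a_{-k}$, $b_k^\dagger=b_{-k}$. The current $Ra$ equals $\partial X^+$ up to an $R$-independent factor. In the winding one sector the zero modes are $a_0=\alpha=1+\lambda\bar\varepsilon$ and $b_0=-\varepsilon$, with $\varepsilon-\bar\varepsilon\in\mathbb Z$.

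Writing $\oint$ for $\int dw/2\pi i$ around the cylinder, the generators are

$$
L^X_m=\sum_k :\!a_kb_{m-k}\!:-\;\kappa\,\delta_{m,0}-\kappa\oint e^{mw}\,\partial^2\log a .\tag{2.2}
$$

They have central charge $26-c$. The logarithm is expanded around $\alpha$, and acts on any Fock state as a finite sum. We reserve $L_m$ for the generators of the seed CFT, and set $\hat L_0=L_0-c/24$.

### 2.2 Physical states

For a power series $f(z)=z+O(z^2)$, let $U[f]$ be the standard operator that implements the change of local coordinate $z\to f(z)$ in the seed CFT. It is determined by $U[z]=1$ and

$$
\delta f=z^{m+1}f'\quad\Longrightarrow\quad \delta U=-L_mU\qquad(m\ge1).\tag{2.3}
$$

It leaves primaries fixed. To any CFT state $\psi$ with $\hat L_0\psi=n\psi$ we associate

$$
|\psi\rangle\!\rangle=U[\hat f]\,\psi\otimes|\alpha,\varepsilon\rangle,\qquad \hat f(z)=z\exp\Bigl(\frac1\alpha\sum_{k>0}\frac{a_{-k}}{k}z^k\Bigr),\tag{2.4}
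$$

where $|\alpha,\varepsilon\rangle$ is the Fock ground state.

This state contains no $b$ oscillators. On such states $L^X_m$ with $m>0$ acts as the derivation $a_{-k}\mapsto k\,a_{m-k}$, with positive modes set to zero. This gives $\delta\hat f=z^{m+1}\hat f'$, so by (2.3) the state is annihilated by $L_m+L^X_m$. Its total weight is $1+n-\alpha\varepsilon$, so the mass-shell condition is (1.1). Since the $a_k$ commute, the map $\psi\mapsto|\psi\rangle\!\rangle$ preserves inner products.

These are all the physical states. The Goddard–Thorn theorem [12] says that, at total central charge 26, every weight one primary is a null state plus a primary annihilated by all $a_{k>0}$. Its proof needs only $a_0\neq0$ and the commutators among the $a_k$ and the Virasoro generators, which do not depend on $\kappa$. A state annihilated by the $a_{k>0}$ is a polynomial in the $a_{-k}$. On it, $L_m+L_m^X$ equals $m\alpha\,\partial/\partial a_{-m}$ plus terms that do not lower the degree. Such a primary is therefore fixed by its degree zero part, and has the form (2.4).

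## 3 Off-shell operators

### 3.1 Plane waves

Consider an operator that takes the zero modes $(\alpha_1,\varepsilon_1)$ to $(\alpha_2,\varepsilon_2)$. We parametrize its momentum $p$ by

$$
\omega=\varepsilon_2-\varepsilon_1,\qquad \ell=\alpha_2-\alpha_1=\lambda\bar\omega,\qquad \nu=\ell\omega=\bar\ell\bar\omega=-\tfrac14\mu p^2 .
$$

Let $E(w)$ be the left-moving half of $e^{ip\cdot X}$. It has weight $-\nu$ under the free part of (2.2), and satisfies

$$
[a_k,E(w)]=\ell\,e^{kw}E(w),\qquad \langle\alpha_2,\varepsilon_2|E(0)|\alpha_1,\varepsilon_1\rangle=1 .\tag{3.1}
$$

Let $F$ be a formal power series in the $a_{k\neq0}$, with $w$-dependent coefficients. Only finitely many of its terms contribute to any matrix element of the normal ordered product $:\!FE\!:$. No expansion in $\mu$ is needed to define this product.

By (3.1), multiplying $:\!FE\!:$ by $a(\zeta)$ from the left or the right gives $:\!\mathbf a(\zeta)FE\!:$, expanded around $\mathrm{Re}\,\zeta=+\infty$ or $-\infty$ respectively, where

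$$
\mathbf a(\zeta)=\frac{\alpha_1+\alpha_2}{2}+\frac\ell2\coth\frac{\zeta-w}{2}+\sum_{k\ne0}a_ke^{-k\zeta}.\tag{3.2}
$$

This function has a pole at $w$ with residue $\ell$. It also has one simple zero, the interaction point

$$
w_*=w+\log(\alpha_1/\alpha_2)+O(a_k),
$$

which is again a formal power series in the oscillators.

For a Laurent polynomial $v(\zeta)=\sum v_me^{m\zeta}$, set $L^X[v]=\sum v_mL^X_m$. Let $\delta_v$ be the variation of $w$ and the $a_k$ defined by $\delta_v\mathbf a=\partial_\zeta(v\mathbf a)$. In particular $\delta_vw=-v(w)$ and $\delta_vw_*=-v(w_*)$. We claim that

$$
\bigl[L^X[v],:\!FE\!:\bigr]=v(w)\,\partial_w\!:\!FE\!:+:\!\Bigl(\delta_vF-(\nu+\kappa)\,v'(w)F+\kappa\,v'(w_*)F\Bigr)E\!:\,.\tag{3.3}
$$

First take $\kappa=0$. For $F=1$ the identity states the weight of $E$. If it holds for $F$, it holds for $F$ times any function of $w$. It also holds for $\mathbf a(\zeta)F$, because $[L^X[v],a]=\partial(va)$. By induction it holds for all $F$.

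The commutator with the $\kappa$ term in (2.2) is the difference of two contour integrals, at $\mathrm{Re}\,\zeta=\pm\infty$, of $-\kappa\,v\,\partial^2\log\mathbf a$. Between the contours,

$$
\partial^2\log\mathbf a=\frac1{(\zeta-w)^2}-\frac1{(\zeta-w_*)^2}+\text{regular}.
$$

The two residues give the remaining terms of (3.3).

### 3.2 The dressing

The product $O:\!FE\!:$ is a primary of weight one precisely when

$$
\delta_vF=\bigl[(1-h+\nu+\kappa)\,v'(w)-\kappa\,v'(w_*)\bigr]F .\tag{3.4}
$$

We therefore need one density located at the pole and one located at the zero. Define

$$
\mathsf I=\frac{\ell}{e}\lim_{\zeta\to w}\frac{1}{w-\zeta}\exp\Bigl(\frac1\ell\int_{w_*}^{\zeta}\mathbf a\Bigr),\qquad \mathsf G=\sqrt{-\ell\,\mathbf a'(w_*)} .\tag{3.5}
$$

Under $\delta_v$, the exponential is a scalar with a simple zero at $w$, so its derivative there has weight one. The derivative of a one-form at its zero has weight two. Hence $\delta_v\mathsf I=v'(w)\mathsf I$ and $\delta_v\mathsf G=v'(w_*)\mathsf G$, and (3.4) is solved by

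$$
F=\mathsf I^{\,1-h+\nu}\,(\mathsf I/\mathsf G)^{\kappa}.\tag{3.6}
$$

Including the right-movers, we obtain

$$
V_p=R^{2-h-\bar h}\,Z(\nu)\,(R/R_0)^{2\nu}\;O\,:\!FE\!:\,:\!\bar F\bar E\!:\,.\tag{3.7}
$$

This is a $(1,1)$ primary for every momentum $p$, so its integral over the worldsheet is BRST invariant.

### 3.3 Local expansion and uniqueness

Let $A(\zeta)=\mathbf a(\zeta)-\ell/(\zeta-w)$. This is $\partial X^+$ with its short distance contraction with $e^{ip\cdot X}$ removed. In terms of $A$,

$$
(w-w_*)A(w_*)=\ell,\qquad \mathsf I=A(w_*)\,e^{\langle A\rangle/A(w_*)-1},\qquad \mathsf G^2=A(w_*)^2-\ell A'(w_*),\tag{3.8}
$$

where $\langle A\rangle$ is the average of $A$ between $w_*$ and $w$. These expressions are regular at $\ell=0$. Solving the first by iteration gives

$$
F=A^{1-j}\Bigl[1+\Bigl(\kappa-\frac{1-j}{2}\Bigr)\frac{\ell\,\partial A}{A^2}+O(\ell^2)\Bigr],\qquad j=h+\tfrac14\mu p^2,\tag{3.9}
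$$

with all fields evaluated at $w$. Every order is a local expression, so (3.7) is a completion of (1.2). The value of $j$ suggested in [3] contains an additional $-\kappa$. By (3.3), the zero cancels this shift.

The completion is unique up to normalization. Consider another dressing that is a power series in $\mu$ at fixed $p$, with coefficients analytic in finitely many derivatives of $A$ and $\bar A$ at $w$. Its ratio to $F\bar F$ is annihilated by all $\delta_v$ and $\delta_{\bar v}$. For $v(w)=0$ we have

$$
\delta_v\,\partial^kA=A\,\partial^{k+1}v+(\text{lower derivatives of }v)+O(\mu).
$$

This system is triangular, so at leading order the $\partial^kA$ can be varied independently, and likewise the $\bar\partial^k\bar A$. The leading coefficient of the ratio is therefore a constant. Subtracting it and repeating shows that the ratio depends only on $p$ and $\mu$.

Finally, $F$ is homogeneous of degree $1-h+\nu$ in $(A,\ell)$. The powers of $R$ in (3.7) are thus the ones for which $V_p$, written in terms of $\partial X^+$, $\bar\partial X^-$ and $p$, does not refer to the size of the circle. Lorentz covariance then leaves only a function of $p^2$, which we have written as $Z(\nu)R_0^{-2\nu}$. The dependence on $R_0$ reproduces the anomalous dimension of [4].

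## 4 Three-point function

We define $\mathcal O_\mu(t,\phi)$ on the physical cylinder by requiring that its Fourier mode of momentum $p$ equal $\int d^2\sigma\,V_p$.

We first fix the normalization of the states. The physical inner product contains a delta function of the constraint $n+\bar n-\alpha\varepsilon-\bar\alpha\bar\varepsilon$. The derivative of this constraint with respect to $R\mathcal E$ is $-N$, so each normalized state contributes the usual Klein–Gordon factor $N^{-1/2}$. The worldsheet integral of $V_p$ imposes the constraints on the outgoing state. Comparing with the Fourier integral over the target space, whose measure has an additional factor $R^2$, gives

$$
\langle\psi_2|\mathcal O_\mu(0)|\psi_1\rangle=\frac{\langle\!\langle\psi_2|V_p(0)|\psi_1\rangle\!\rangle}{R^2\sqrt{N_1N_2}} .\tag{4.1}
$$

Null states decouple because $V_p$ is a $(1,1)$ primary.

Apart from $E$, the right side contains only $a$ oscillators. We can therefore set $a_k=0$ in $F$. By (3.1), we can also replace $a_{-k}$ by $-\ell$ in the ket and $a_k$ by $\ell$ in the bra. With $z=e^\zeta$, the function $\mathbf a$ becomes $\partial_\zeta\rho$, where $\rho$ is the Mandelstam map, and the two coordinates $\hat f$ become $f_1$ and $f_2$:

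$$
\rho=\alpha_1\log z+\ell\log(1-z),\qquad f_1=z(1-z)^{\ell/\alpha_1},\qquad f_2=z(1-z)^{-\ell/\alpha_2}.\tag{4.2}
$$

The zero lies at $z_*=\alpha_1/\alpha_2$, where $\mathbf a'=-\alpha_1\alpha_2/\ell$. Equation (3.5) then gives $\mathsf G=G$ and $\mathsf I=e^{-1}\alpha_2(\alpha_2/\alpha_1)^{\alpha_1/\ell}=I$.

Set $x=\alpha_2/\alpha_1$ and $U(x)=U[z(1-z)^{x-1}]$. For arbitrary energy and momentum eigenstates we have found

$$
\begin{aligned}
\langle\psi_2|\mathcal O_\mu(0)|\psi_1\rangle&=R^{-h-\bar h}\;g\;\langle\psi_2|K(x,\bar x)|\psi_1\rangle_{\rm CFT},\\
K(x,\bar x)&=U(1/x)^\dagger\,\bar U(1/\bar x)^\dagger\;O\;U(x)\,\bar U(\bar x),
\end{aligned}\tag{4.3}
$$

with $g$ as in (1.3) and $O$ inserted at $z=1$. Each matrix element of $K$ is a finite sum of CFT three-point functions. For primaries $U$ acts trivially, which proves (1.3).

Since $g$ is symmetric in the two states, $\mathcal O_\mu$ is hermitian if $O$ is. It reduces to $O$ as $\mu\to0$. On the mass shell $h-\nu=c/24$, the power of $I$ drops out and leaves $(\alpha_1\alpha_2)^{-\kappa/2}$, in agreement with the plane wave correlator of [3].

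### 4.1 Check with the Burgers equation

For any seed theory, a level $\mathcal E_0(R)$ of zero momentum flows to the solution of $\mathcal E=\mathcal E_0(R+\mu\mathcal E/2)$ [1,2]. Add $\eta\int O$ to the CFT Hamiltonian, with $h=\bar h$. To first order in $\eta$,

$$
\mathcal E_0=2n/R+2\pi\eta\,c_{1O1}(0)\,R^{1-2h}.
$$

At $\eta=0$ the shifted radius is $R\alpha$. Linearizing around it gives

$$
\delta\mathcal E=2\pi\eta\,R^{1-2h}\,c_{1O1}(0)\;\frac{\alpha^{2-2h}}{N}.
$$

The last factor is the diagonal value of $g$. The two computations agree to all orders in $\mu$.

### 4.2 Check with perturbation theory

To first order in $\lambda$, (1.3) reads

$$
g=1+\nu\Bigl(2\log\frac R{R_0}+Z'(0)\Bigr)-\frac\lambda2\Bigl(h(\bar n_1+\bar n_2)+\bar h(n_1+n_2)\Bigr).\tag{4.4}
$$

Conformal perturbation theory gives instead the correction $\frac\lambda\pi\int d\tau d\sigma\,\Theta\bar\Theta$, where

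$$
\Theta(w)=\frac{\langle2|T(w)O(0)|1\rangle}{\langle2|O(0)|1\rangle}=\frac{n_1+n_2}2+\frac\omega2\coth\frac w2+\frac{h}{4\sinh^2(w/2)} .
$$

We remove a disc $|w|<d$ of fixed physical size, so $d\propto1/R$.

In the region $|\tau|>d$, the constant Fourier modes produce the energy shifts. The other modes give

$$
2\lambda\sum_{k>0}e^{-2kd}\Bigl(\frac{\omega\bar\omega}{k}+kh\bar h\Bigr)=-2\nu\log2d+\frac{\lambda h\bar h}{2d^2}-\frac{\lambda h\bar h}{6}+O(d).
$$

In the region $|\tau|<d<|w|$, the terms $|w|^{-4}$ and $|w|^{-2}$ give a power divergence and a constant times $\nu$. Both are changes of normalization. The only other terms that survive as $d\to0$ are $h\bar\Theta_0/w^2$ and $\bar h\Theta_0/\bar w^2$, where $\Theta_0=\frac12(n_1+n_2)-\frac h{12}$. The integral of $w^{-2}$ over this region tends to $-\pi$, so they contribute $-\lambda(h\bar\Theta_0+\bar h\Theta_0)$. The finite $h\bar h$ terms cancel between the two regions, and the sum reproduces (4.4).

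### 4.3 Check with the S-matrix

Take a free boson with current modes $[J_k,J_m]=k\delta_{k+m,0}$, and let $O=J\bar J$. Conjugation by $U[f]$ replaces $J_{-k}$ by the contour integral of $f^{-k}J$. With $s=k(1-\alpha_1/\alpha_2)$, this gives

$$
\langle0|J_k\,U(1/x)^\dagger J(1)|0\rangle=\sum_{m<k}(-1)^m\binom sm(k-m)=\frac{\Gamma(k+1-s)}{\Gamma(k)\,\Gamma(2-s)} .\tag{4.5}
$$

Consider the matrix element between the vacuum and $J_{-k}\bar J_{-\bar k}|0\rangle$, and send $R\to\infty$ at fixed momenta $q=k/R$ and $\bar q=\bar k/R$. Both $s$ and $\nu$ tend to $\mu q\bar q$. The powers of $R$ cancel, and the ratio of the deformed to the undeformed matrix element tends to

$$
\frac{Z(\nu)}{\Gamma(2-\nu)^2}\,(R_0^2\,q\bar q)^{-\nu}.
$$

The last factor is the modulus of $(-R_0^2q\bar q)^{-\nu}$, whose values on the two sides of the cut differ by $e^{2\pi i\mu q\bar q}$. This is the $T\bar T$ S-matrix [16], as Watson's equation requires.

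## 5 Correlation functions

Higher-point functions are sums of products of the matrix elements (4.3). We now show that these sums converge. Throughout this section $\lambda$ is fixed in the range $0<\lambda<6/c$, and the normalization is (1.5).

Let $P_M$ project on the states with $L_0+\bar L_0\le M$. We write "poly" for a constant times a fixed power of $M$, at large $M$. We assume that the seed operator obeys the standard polynomial energy bound [17]

$$
\|P_M\,O\,P_M\|\le\text{poly}.\tag{5.1}
$$

We will show that this implies

$$
\|P_M\,\mathcal O_\mu(0)\,P_M\|\le\text{poly}.\tag{5.2}
$$

### 5.1 Reduction to the three-string vertex

The moduli $r_1=|f_1(z_*)|$ and $r_2=|f_2(1/z_*)|$ of the two local coordinates at the interaction point obey

$$
r_1^{\alpha_1}=r_2^{-\alpha_2}=\bigl(|\ell|/eI\bigr)^{\ell}.
$$

Using $n_i=\alpha_i\varepsilon_i$ and $\ell\bar\ell=\lambda\nu$, we find

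$$
\Omega\equiv r_1^{n_1}r_2^{n_2}\,\bar r_1^{\bar n_1}\bar r_2^{\bar n_2}=\Bigl(\frac{e^2I\bar I}{\lambda|\nu|}\Bigr)^{\nu},\qquad Z(\nu)\Bigl(\frac{R^2I\bar I}{R_0^2}\Bigr)^\nu=(1+\nu^{-2})^{-\nu/2}\,\Omega .\tag{5.3}
$$

The coefficient of $\Omega$ lies between $1/e$ and $e$, which is the reason for the choice (1.5). Thus $g\le\text{poly}\cdot\Omega$.

Up to this polynomial factor, the matrix elements of $\mathcal O_\mu$ are those of the light-cone vertex

$$
\mathcal V=r_2^{\hat L_0}\bar r_2^{\hat{\bar L}_0}\,K(x,\bar x)\,r_1^{\hat L_0}\bar r_1^{\hat{\bar L}_0}.
$$

Regard $\boldsymbol\alpha=(\alpha_1,\bar\alpha_1,\alpha_2,\bar\alpha_2)$ for the moment as free parameters, unrelated to the states. We prove in the appendix that

$$
\|P_M\,\mathcal V\,P_M\|\le\text{poly},\qquad\text{uniformly for }\boldsymbol\alpha\in[\tfrac14,M]^4.\tag{5.4}
$$

By (2.1), the physical values lie in this range after $M$ is enlarged by a constant factor.

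### 5.2 The energy bound

In $\mathcal O_\mu$ the parameters depend on the states. There may be superpolynomially many levels below $M$, so we cannot simply add up the bound (5.4) over pairs of levels. We use smoothness in $\boldsymbol\alpha$ instead. Note that $n_i=\alpha_i(\bar\alpha_i-1)/\lambda$, $N_i$ and $\nu$ are polynomials in $\boldsymbol\alpha$.

Cover the levels below $M$ by disjoint squares of side $M^{-u}$ in the $(\alpha,\bar\alpha)$ plane, with $u$ large and fixed. Polynomially many squares suffice. Choose two of them, let $Q_1,Q_2$ project on the corresponding states, and let $\Omega_0$ be the value of $\Omega$ at their centers.

The functions $\log r_i$ are Hölder continuous in $\boldsymbol\alpha$, with polynomially bounded constants. For large enough $u$, the eigenvalues of $r_i^{\hat L_0}$ on the range of $Q_i$ therefore stay within a fixed factor of their central value as $\boldsymbol\alpha$ varies over the two squares. Equations (5.3) and (5.4) give

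$$
\|Q_2KQ_1\|\le\text{poly}/\Omega_0,\qquad g\le\text{poly}\cdot\Omega_0 .\tag{5.5}
$$

The same bounds hold for derivatives of any fixed order. For $g$, this is because $\log g$ is smooth with polynomially bounded derivatives, as one sees from $\log I=\int_0^1\log(\alpha_1+\ell t)\,dt$.

For $K$, note that the part of $U(x)$ which lowers the level by $m$ is a polynomial in $x$ of degree at most $m$. Hence $(x\bar x)^MQ_2KQ_1$ is a polynomial of degree at most $2M$ in each variable (we take $M$ to be an integer). Markov's inequality bounds the derivative of a polynomial of degree $m$, on an interval of length $l$, by $2m^2/l$ times its supremum. Here $l\ge M^{-u-1}$, and $(x\bar x)^M$ varies by a bounded factor. Applying the inequality to matrix elements between unit vectors proves the claim.

It follows that $\Phi(\boldsymbol\alpha)=g\,Q_2KQ_1$ and its derivatives through fourth order have polynomially bounded norms. Apply the fundamental theorem of calculus in each of the four variables, starting from the lower corners of the squares:

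$$
\Phi(\boldsymbol\alpha)=\sum_{S\subset\{1,2,3,4\}}\int d^{|S|}\beta\;\partial_S\Phi(\beta)\prod_{i\in S}\mathbf 1(\boldsymbol\alpha_i>\beta_i).
$$

The components of $\beta$ outside $S$ are held at the corners. When $\boldsymbol\alpha$ takes its state dependent value, each step function becomes a projection acting on the left or on the right of $\partial_S\Phi(\beta)$. So $\|Q_2\mathcal O_\mu(0)Q_1\|\le\text{poly}$. Summing over pairs of squares proves (5.2).

### 5.3 Wightman and thermal correlators

Let $H$ be the deformed Hamiltonian, in units of $1/R$ and shifted so that $H\ge0$. By (1.1), $n+\bar n\le R\mathcal E+\frac\lambda2(R\mathcal E)^2$. Decomposing (5.2) into dyadic energy shells then gives, for some integer $m$,

$$
\bigl\|(1+H)^{-m}\,\mathcal O_\mu(0)\,(1+H)^{-m}\bigr\|<\infty .\tag{5.6}
$$

This has three consequences, valid for products of any number of such operators.

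First, smear $\mathcal O_\mu$ with a Schwartz function $f$. Its commutator with $H$ is the operator smeared with $i\partial_tf$. Moving powers of $H$ from left to right, we can bound $(1+H)^k\mathcal O_\mu(f)(1+H)^{-k-2m}$ by a Schwartz seminorm of $f$, for every $k$. The smeared operators therefore preserve the common domain of all powers of $H$. Their Wightman functions in any energy eigenstate are tempered distributions, and satisfy positivity because the physical Hilbert space does.

Second, the Euclidean correlators

$$
\langle\psi'|\mathcal O_\mu\,e^{-\tau_1H}\,\mathcal O_\mu\cdots e^{-\tau_kH}\,\mathcal O_\mu|\psi\rangle
$$

converge for all $\tau_i>0$ as the cutoffs on the intermediate energies are removed. They are bounded by a constant times $\prod_i(1+\tau_i^{-2m})$. There is no minimal time separation.

Third, let $\beta_H$ be the inverse Hagedorn temperature, so that $\mathrm{Tr}\,e^{-\beta H}<\infty$ for $\beta>\beta_H$. For such $\beta$, the operator $(1+H)^{2m}e^{-\tau H}$ has finite Schatten norm of index $\beta/\tau$. Hölder's inequality then shows that all thermal correlators at separated Euclidean times are finite below the Hagedorn temperature.

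### 5.4 Sharpness

With $Z$ as in (1.5), no other value of $R_0$ works in general. Changing $R_0$ multiplies the matrix elements by $(\mu/R_0^2)^\nu$. In the example of section 4.3 we have $r_2^k=k^k(k-s)^{s-k}|s|^{-s}$. By Stirling's formula, $r_2^k$ times (4.5) behaves as a power of $k$ in the two cases below, multiplied by $\sin\pi s$ when $s>0$.

- From the vacuum to $J_{-k}\bar J_{-k}|0\rangle$, we have $\nu\sim k$. Here $k-s$ grows like $\sqrt k$ in steps that tend to zero, so $|\sin\pi s|>\frac12$ for infinitely many $k$. The bound (5.2) fails if $R_0^2<\mu$.
- From $\bar J_{-k}|0\rangle$ to $J_{-k}|0\rangle$, we have $\nu\sim-\lambda k^2$ and $s<0$. The bound fails if $R_0^2>\mu$.

## 6 Discussion

We have obtained all finite volume matrix elements of a dressed primary at finite $T\bar T$ coupling. For positive coupling and under the assumption (5.1), they define all its Wightman and thermal correlators. We close with the limits of these results.

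*Locality.* Temperedness does not imply that the operators commute at spacelike separation, and we do not claim that they do. It does show that superexponential growth at large momentum can be removed, for all states at once, by a Lorentz invariant normalization.

*Other operators.* Our uniqueness statement concerns dressings of the form (1.2). As in any irrelevant deformation, one may also add dressed operators of higher dimension. We have not determined how the cross-cap operators of [3] are related to ours. Nor have we shown that our operator products coincide with the Euclidean path integrals of [5].

*The holographic sign.* For $\mu<0$, equation (4.3) holds between states with real positive $\alpha,\bar\alpha,N$. It gives a prediction for matrix elements that could be compared with a bulk computation at finite cutoff. Section 5 does not extend to this case, because high energy levels become complex.

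## A A bound on the three-string vertex

We prove (5.4) by showing that, after a short Euclidean evolution on both sides, the vertex is unitarily equivalent to a multiple of an ordinary insertion of $O$. This uses the familiar description of an annulus by its modulus and two boundary reparametrizations [18]. We also use the fact that a unitary positive energy Virasoro representation integrates to a projective unitary representation of the diffeomorphisms of the circle [19].

We display the left-movers. The right-movers are treated at the same time, with their own parameters. By continuity we may assume $\ell\neq0$.

### A.1 Uniformization

For $t_1,t_2>0$, remove from the $z$-sphere the discs around $0$ and $\infty$ bounded by $|f_1(z)|=r_1e^{-t_1}$ and $|f_2(1/z)|=r_2e^{-t_2}$. Uniformize the remaining annulus by a coordinate $y\sim y+2\pi i$, with $0\le\mathrm{Re}\,y\le Y$, that is real for $z>0$.

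Write $d\rho=a(y)\,dy$. The function $a$ is positive on both boundaries, and has a real pole $y_0$ and a real zero $y_*$. Let $\mathsf I_y$ and $\mathsf G_y$ be the quantities (3.5) computed from it, and define

$$
W=\mathsf I_y^{-h}(\mathsf I_y/\mathsf G_y)^{c/24},\qquad W_\infty=I^{-h}(I/G)^{c/24}.
$$

On boundary $i$, the coordinate $\xi_i=\alpha_i^{-1}\int a\,dy$, measured from the real point, defines a diffeomorphism of the circle. Let $D_i$ be the corresponding unitary. It acts on the cylinder stress tensor by

$$
D_i^{-1}T(y)D_i=\xi_i'^{\,2}\,T(\xi_i)+\frac c{12}\{\xi_i,y\}.\tag{A.1}
$$

We claim that, up to an overall phase,

$$
e^{-t_2\hat L_0}\,\mathcal V\,e^{-t_1\hat L_0}=\frac{W}{W_\infty}\,B,\qquad B=D_2^{-1}B_0D_1,\qquad B_0=e^{-(Y-y_0)\hat L_0}\,O\,e^{-y_0\hat L_0}.\tag{A.2}
$$

To prove this, increase both $t_i$ by $dt$. At a fixed point of the sphere, $y$ changes by $v(y)\,dt$, where $v$ is holomorphic on the annulus and real on the real axis. Each boundary moves outward by $(\alpha_i/a)\,dt$, so

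$$
\mathrm{Re}\,v=\alpha_1/a\ \ \text{on boundary 1},\qquad \mathrm{Re}\,v=\dot Y-\alpha_2/a\ \ \text{on boundary 2}.\tag{A.3}
$$

Write $T[v]=\oint vT$. With a suitable choice of phases,

$$
\dot D_1=T[v-\alpha_1/a]\,D_1,\qquad \dot D_2=T[v+\alpha_2/a-\dot Y]\,D_2 .
$$

Now move $T[v]$ across the annulus. The derivative term in its commutator with $O$ cancels against the motion of $y_0$, and we are left with

$$
\dot B=-h\,v'(y_0)\,B-D_2^{-1}\bigl(T[\alpha_2/a]\,B_0+B_0\,T[\alpha_1/a]\bigr)D_1 .
$$

Equation (A.1) and an integration by parts give

$$
D_i^{-1}\,T[\alpha_i/a]\,D_i=\hat L_0+\frac c{24}\oint_i\frac{\alpha_i}{a}\,\partial^2\log a .
$$

Since $\partial^2\log a$ is real on the boundaries, (A.3) turns the sum of the two integrals into a sum of residues:

$$
\sum_i\oint_i\frac{\alpha_i}{a}\,\partial^2\log a=\mathrm{Re}\Bigl(\oint_1-\oint_2\Bigr)v\,\partial^2\log a=v'(y_*)-v'(y_0).
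$$

Under the same change of coordinate, $\dot{\mathsf I}_y=-v'(y_0)\mathsf I_y$ and $\dot{\mathsf G}_y=-v'(y_*)\mathsf G_y$. All scalar terms therefore cancel in the derivative of $WB$. We conclude that the matrix elements of $e^{t_2\hat L_0}\,WB\,e^{t_1\hat L_0}$ are constant along the flow.

We evaluate them as $t_i\to\infty$. In this limit $y-y_0\to\log z$ and $W\to W_\infty$, and the boundary diffeomorphisms tend to the identity. Moreover $e^{t_1-y_0}\to r_1$ and $e^{t_2-(Y-y_0)}\to r_2$. This proves (A.2) between primaries.

For descendants, use the vector fields $(z^k-1)z\partial_z$, which are holomorphic on the annulus and vanish at $z=1$. They give the same Ward identities for the two sides of (A.2), because the Schwarzian $\{y,\log z\}$ is holomorphic on the annulus and cancels between the boundaries. After undoing the changes of coordinate $f_i$, these identities read $[L_k-L_0,O]=khO$. They determine all matrix elements from those of primaries, which completes the proof of (A.2).

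### A.2 Estimates

It remains to choose a suitable annulus. Take $\ell>0$; the other sign follows by the reflection $y\to Y-y$. Set

$$
Y=\frac\pi M,\qquad \delta=M^{-3},\qquad a(y)=\alpha_1+\frac{\ell\delta}{\pi}-\sum_{m\in\mathbb Z}\frac{\ell M\sin\delta}{\cos\delta+\cos M(y+2\pi im)} .\tag{A.4}
$$

This function has a single pole on the annulus, at $y_0=(\pi-\delta)/M$, with residue $\ell$. It is real on both boundaries, with averages $\alpha_1$ and $\alpha_2$. On $\mathrm{Re}\,y=0$ the sum is $O(1/M)$, and on $\mathrm{Re}\,y=Y$ it is negative. So $a$ is positive on both boundaries for large $M$.

Attaching two flat half-cylinders produces a sphere on which $a\,dy$ has three simple poles, with residues $\alpha_1,\ell,-\alpha_2$. This is the differential $d\rho$ of (4.2). The annulus is therefore of the type considered above, with

$$
\alpha_1t_1=\int_0^{y_*}a\,dy,\qquad \alpha_2t_2=\mathrm{Re}\int_{y_*}^{Y}a\,dy .
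$$

For real $y$, put $\theta=\pi-My$ and separate the $m=0$ term:

$$
a=\gamma(y)-\frac{\ell M\sin\delta}{\cos\delta-\cos\theta},\qquad \rho=\int\gamma\,dy+\ell\log\frac{\sin\frac12(\theta-\delta)}{\sin\frac12(\theta+\delta)} .
$$

Here $\gamma=\alpha_1+O(M^{-2})$ and $\gamma'=O(e^{-M})$. Let $\theta_*$ and $\gamma_*$ be the values at $y_*$, and set $S_\pm=\sin\frac12(\theta_*\pm\delta)$. The zero is determined by

$$
\cos\delta-\cos\theta_*=2S_+S_-=\ell M\sin\delta/\gamma_*=O(1/M),
$$

so $\delta<\theta_*<\pi/2$. Substituting in (3.5) gives

$$
\mathsf G_y^2=\gamma_*^2\,\frac{\sin\theta_*}{\sin\delta}-\ell\gamma'(y_*),\qquad
\mathsf I_y=\frac{\gamma_*S_+^2}{e\sin^2\delta}\exp\Bigl(\frac{\langle\gamma\rangle}{\gamma_*}\,\frac{(\theta_*-\delta)\sin\delta}{\cos\delta-\cos\theta_*}\Bigr),
$$

where $\langle\gamma\rangle$ is the average between $y_*$ and $y_0$. The last fraction lies between $0$ and $1$. Both $\sin\theta_*$ and $S_+$ lie between $\sin\delta$ and $1$. Hence $\mathsf I_y$ and $\mathsf G_y$ are bounded above and below by fixed powers of $M$, uniformly in $\ell$. The same holds for the means $I$ and $G$, so $W/W_\infty\le\text{poly}$.

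Next, $S_+-S_-\le\delta$ gives

$$
\ell\log\frac{S_+}{S_-}\le\frac{\ell\,\delta}{S_-}\le\frac{2\delta\,\gamma_*}{M\sin\delta}.
$$

It follows that

$$
t_1\le\frac1{\alpha_1}\int_0^{y_*}\gamma\,dy=O(1/M),\qquad t_2=\frac1{\alpha_2}\Bigl(\int_{y_*}^Y\gamma\,dy+\ell\log\frac{S_+}{S_-}\Bigr)=O(1/M).
$$

The operators $e^{t_i\hat L_0}P_M$ are thus bounded independently of $M$.

Finally, $y_0$ and $Y-y_0$ both lie between $M^{-4}$ and $\pi/M$. Restoring the right-movers and using the unitarity of the $D_i$, equation (A.2) yields

$$
\|P_M\mathcal VP_M\|\le\text{poly}\cdot\bigl\|e^{-(L_0+\bar L_0)/M^4}\,O\,e^{-(L_0+\bar L_0)/M^4}\bigr\| .
$$

Inserting $e^{-\tau(L_0+\bar L_0)}=\tau\int_0^\infty dM'\,e^{-\tau M'}P_{M'}$ on both sides of $O$ and using (5.1), we see that the last norm is polynomially bounded. This proves (5.4).
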